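# A short proof of the braid group invariance of quantum tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paganelli recently proved that the skew-symmetric bicharacters on the $\ell$-weights of a quantum affine algebra and of its Borel subalgebra are invariant under the braid group actions of Chari and Frenkel–Hernandez. We give a one-page proof from the definitions, covering both bicharacters and all finite types at once. Each bicharacter is the antisymmetrized constant term of a sesquilinear form over $\mathbb Q(z)$. Each braid generator fixes a hyperplane and multiplies an orthogonal line by a scalar of norm one, so it preserves that form.

## 1. The theorem

Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of a finite-dimensional complex simple Lie algebra. Let $r_i$ be the relatively prime positive integers for which $b_{ij}=r_ic_{ij}$ is symmetric. We use two standard facts: $\det(c_{ij})\ne0$, and $r_i=1$ whenever $c_{ij}\le-2$ for some $j$.

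Put
$$P(0)=\varnothing,\quad P(-1)=\{0\},\quad P(-2)=\{-1,1\},\quad P(-3)=\{-2,0,2\}.$$
The quantum Cartan matrix $C=C(z)$ has entries
$$
C_{ii}=z^{r_i}+z^{-r_i},\qquad 
C_{ij}=\frac{z^{c_{ij}}-z^{-c_{ij}}}{z-z^{-1}}=-\sum_{p\in P(c_{ij})}z^p\quad(i\ne j).
\tag{1}
$$
It is invertible over $\mathbb Q(z)$ because $C(1)=(c_{ij})$. Write $\sum_u\tilde c_{ij}(u)z^u$ for the Laurent expansion of $(C^{-1})_{ij}$ at $z=0$.

Let $\mathcal M$ and $\mathcal M'$ be the groups of Laurent monomials in variables $Y_{i,r}$ and $\Psi_{i,r}$ respectively, where $(i,r)\in I\times\mathbb Z$. These variables are written $Y_{i,q^r}$ and $\Psi_{i,q^r}$ in [P].

**The bicharacters** [P, Definitions 2.6 and 2.9]. Set
$$
g_{ij}(m)=\tilde c_{ij}(m+r_i)-\tilde c_{ij}(m-r_i),\qquad
g'_{ij}(m)=-\sum_{\ell\ge1}\tilde c_{ij}\bigl(m-(2\ell-1)r_j\bigr).
\tag{2}
$$
The sum is finite because $\tilde c_{ij}(u)=0$ for $u\ll0$. The bicharacters $\Omega$ on $\mathcal M$ and $\Omega'$ on $\mathcal M'$ are defined by
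$$
\Omega(Y_{i,r},Y_{j,s})=g_{ij}(s-r)-g_{ij}(r-s),\qquad
\Omega'(\Psi_{i,r},\Psi_{j,s})=g'_{ij}(s-r)-g'_{ij}(r-s).
\tag{3}
$$

**The braid operators** [P, Definitions 3.1 and 3.2]. The automorphisms $T_i$ of $\mathcal M$ and $T_i'$ of $\mathcal M'$ fix every variable whose first index is not $i$, and satisfy
$$
\begin{aligned}
T_i(Y_{i,r})&=Y_{i,r-2r_i}^{-1}\prod_{k\ne i}\ \prod_{p\in P(c_{ki})}Y_{k,r-r_i+p},\\
T'_i(\Psi_{i,r})&=\Psi_{i,r-2r_i}^{-1}\prod_{k\ne i}\ \prod_{p\in P(c_{ik})}\Psi_{k,r-r_i+p}.
\end{aligned}
\tag{4}
$$
In [P] the factors of the second formula with $c_{ik}\le-2$ are written with $r_i=1$ already substituted. Each family generates an action of the braid group [Ch, FH]. The proof will not use the braid relations.

**Theorem** (Paganelli [P, Theorem 3.5 and Corollary 3.6]). *For every $T'$ in the group generated by the $T_i'$,*
$$\Omega'(T'M,T'N)=\Omega'(M,N)\qquad(M,N\in\mathcal M').$$
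*For every $T$ in the group generated by the $T_i$,*
$$\Omega(TM,TN)=\Omega(M,N)\qquad(M,N\in\mathcal M).$$

## 2. Previous work and what is new

The bicharacter $\Omega$ is due to Hernandez [H], following geometric constructions of Nakajima and Varagnolo–Vasserot in simply-laced types. Its extension $\Omega'$ is due to Bittmann [Bi] in simply-laced types and to Paganelli [P] in general.

The only previous proof of the theorem that we know is the one in [P]. It works coefficient by coefficient and has four parts.

1. A recurrence for the numbers $\tilde c_{ij}(u)$ is established [P, Lemma 2.4].
2. Skew-symmetry of $\Omega'$ is proved by cases on $(r_i,r_j)$, using identities of Fujita–Oh [FO]; see [P, Proposition 2.11].
3. Invariance of $\Omega'$ is checked on pairs of generators. When $T_i'$ moves one of them, a sixteen-term expression summed over $\ell$ is cancelled using the recurrence. A second argument handles the case where it moves both. Each is split according to whether some $c_{ik}<-1$.
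4. Invariance of $\Omega$ is deduced from a telescoping computation [P, Lemma 2.12] and the theorem of [FH] that $T_i'$ restricts to $T_i$.

**What is new** is the proof in Section 3. It recognizes each bicharacter as the antisymmetrized constant term of a sesquilinear form, in equation (8), and then passes to an eigenbasis of the braid generator. This basis exists over $\mathbb Q(z)$ but does not span the lattice of monomials. In it the invariance is immediate.

The proof treats $\Omega$ and $\Omega'$ together and quotes no result from [P], [FO] or [FH]. The type of the Dynkin diagram is examined only in the one-line check of (5). As by-products, Section 4 gives a stronger invariance statement and a short proof of the compatibility theorem [P, Theorem 6.2].

**Credit for the ingredients.** The linear algebra is classical. The model for the argument is Squier's theorem that the Burau representation is unitary [Sq]. The symmetric matrix (5), up to a scalar, and the duality between deformed roots and weights go back to Frenkel–Reshetikhin [FR]. The description of the braid operators as deformed reflections comes from Bouwknegt–Pilch [BP] and Chari [Ch]; see [FM, §1.3].

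The closest statement we know is [FM, Lemma 1.4], where Fujita and Murakami show that these reflections are self-adjoint for a symmetric bilinear form. That form is not itself invariant. The form below is, up to normalization, its one-parameter specialization twisted by $z\mapsto z^{-1}$ in one argument.

## 3. The proof

Let $K=\mathbb Q(z)$. For $f\in K$, put $\bar f(z)=f(z^{-1})$, and let $\operatorname{CT}f$ be the constant term of the Laurent expansion of $f$ at $0$. Elements of $K^I$ are row vectors, with standard basis $(e_i)$.

Put $d_i=z^{r_i}-z^{-r_i}$, $D=\operatorname{diag}(d_i)$ and $S=DC$. Then
$$
S_{ij}=z^{b_{ij}}-z^{-b_{ij}}.
\tag{5}
$$
Indeed, this is immediate from (1) if $i=j$, if $c_{ij}\in\{0,-1\}$, or if $r_i=1$, and one of these always holds. In particular $S$ is symmetric, so $C^{\mathsf t}D=DC$.

Define matrices $A$ and $G$ in the two cases as follows.

| Group | $A$ | $G$ | $AG$ |
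|---|---|---|---|
| $\mathcal M'$ | $C$ | $C^{-1}D^{-1}=S^{-1}$ | $D^{-1}$ |
| $\mathcal M$ | $C^{\mathsf t}$ | $-DC^{-1}=-DS^{-1}D$ | $-D$ |

In both cases,
$$
\bar A=A,\qquad G\text{ is symmetric},\qquad AG\text{ is diagonal}.
\tag{6}
$$
Fix either case, and write $\omega$ for its bicharacter and $T_i$ for its braid operators. Identify its group of monomials with the additive group $\mathbb Z[z^{\pm1}]^I\subset K^I$ by sending the variable with index $(i,r)$ to $z^re_i$.

**Step 1: the operators.** Let $a_i$ be the $i$-th row of $A$. By (1), definition (4) says that $T_i(z^re_i)=z^r(e_i-z^{-r_i}a_i)$. Hence $T_i$ is the restriction of the $K$-linear map
$$
T_i(x)=x-z^{-r_i}x_i\,a_i\qquad(x\in K^I).
\tag{7}
$$

**Step 2: the bicharacter.** The numbers in (2) are the Laurent coefficients of $G_{ij}$. For $\mathcal M$ this holds because $G_{ij}=(z^{-r_i}-z^{r_i})(C^{-1})_{ij}$. For $\mathcal M'$ it holds because $G_{ij}=(C^{-1})_{ij}/d_j$ and $1/d_j=-\sum_{\ell\ge1}z^{(2\ell-1)r_j}$.

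Define a sesquilinear form on $K^I$ by
$$
h(x,y)=\sum_{j,k}x_j\,G_{jk}\,\overline{y_k}.
$$
Then $\operatorname{CT}h(z^re_i,z^se_j)$ is the coefficient of $z^{s-r}$ in $G_{ij}$. Likewise $\operatorname{CT}h(z^se_j,z^re_i)$ is the coefficient of $z^{r-s}$ in $G_{ji}=G_{ij}$. By (3) and biadditivity,
$$
\omega(x,y)=\operatorname{CT}\bigl(h(x,y)-h(y,x)\bigr)\qquad\bigl(x,y\in\mathbb Z[z^{\pm1}]^I\bigr).
\tag{8}
$$

**Step 3: invariance.** Fix $i$, and let $H$ be the $K$-span of the $e_j$ with $j\ne i$. Since $A_{ii}=z^{r_i}+z^{-r_i}\ne0$, we have
$$K^I=Ka_i\oplus H.$$
The two summands are orthogonal on both sides, because (6) gives
$$
h(a_i,e_j)=h(e_j,a_i)=(AG)_{ij}=0\qquad(j\ne i).
$$
By (7), $T_i$ is the identity on $H$ and multiplies $a_i$ by
$$\lambda=1-z^{-r_i}A_{ii}=-z^{-2r_i}.$$
Since $\lambda\bar\lambda=1$, the map $T_i$ preserves $h$ on each summand, and hence on $K^I$. By (8) it preserves $\omega$. So does every element of the group generated by the $T_i$. $\qquad\blacksquare$

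## 4. By-products

Nothing in this section is needed for the theorem. We now write $h,a_i$ for the objects attached to $\mathcal M$, and $h',a_i'$ for those attached to $\mathcal M'$.

First, the invariance holds before antisymmetrization and after any shift.

**Corollary 1.** *For every $k\in\mathbb Z$, the bicharacters*
$$
(Y_{i,r},Y_{j,s})\mapsto g_{ij}(s-r+k),\qquad(\Psi_{i,r},\Psi_{j,s})\mapsto g'_{ij}(s-r+k)
$$
*are braid group invariant. In particular, in each formula of (3) the two terms are separately invariant.*

*Proof.* By Step 2 these bicharacters are $\operatorname{CT}(z^{-k}h)$ and $\operatorname{CT}(z^{-k}h')$. By Step 3 the forms $h$ and $h'$ are invariant. The two terms in (3) are the case $k=0$ and its transpose. $\square$

Next, we recover the auxiliary facts used in parts 2 and 4 of the original proof.

**Corollary 2** ([P, Proposition 2.11 and Lemma 2.12], [FH]). *The bicharacters $\Omega$ and $\Omega'$ are skew-symmetric. The embedding $\iota:\mathcal M\to\mathcal M'$ given by $Y_{i,r}\mapsto\Psi_{i,r-r_i}\Psi_{i,r+r_i}^{-1}$ pulls $\Omega'$ back to $\Omega$ and satisfies $\iota T_i=T_i'\iota$.*

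*Proof.* Skew-symmetry is visible in (8). In vector notation $\iota(x)=-xD$. Since $\bar D=-D$,
$$h'(\iota x,\iota y)=-xDS^{-1}D\,\bar y^{\mathsf t}=h(x,y),$$
and (8) gives the claim about $\Omega'$. Finally $\iota(a_i)=-e_iC^{\mathsf t}D=-e_iDC=-d_ia_i'$ and $(\iota x)_i=-d_ix_i$. So (7) gives $\iota T_i=T_i'\iota$. $\square$

Lastly, consider the Hernandez–Leclerc quiver [HL]. It has vertex set $I\times\mathbb Z$ and an arrow $(i,r)\to(j,r+b_{ij})$ whenever $c_{ij}\neq0$. Let $B$ be its exchange matrix, with $B_{uv}=1$ if $u\to v$, $B_{uv}=-1$ if $v\to u$, and $B_{uv}=0$ otherwise. Put $\Lambda_{(i,r),(j,s)}=\Omega'(\Psi_{i,r},\Psi_{j,s})$.

The following is due to Bittmann [Bi] in simply-laced types. It is proved in general in [P, Theorem 6.2] by treating $G_2$ and four further cases separately.

**Corollary 3.** *We have $B\Lambda=2\,\mathrm{Id}$, on the whole quiver and on each connected component.*

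*Proof.* By (5) and the symmetry of $(b_{ij})$, row $(i,r)$ of $B$ corresponds to the vector
$$v=\sum_j\bigl(z^{r+b_{ij}}-z^{r-b_{ij}}\bigr)e_j=z^re_iS.$$
The Gram matrix of $h'$ is $S^{-1}$, and $\bar S^{\mathsf t}=-S$. Therefore
$$h'(v,z^se_j)=\delta_{ij}z^{r-s},\qquad h'(z^se_j,v)=-\delta_{ij}z^{s-r}.$$
By (8),
$$
(B\Lambda)_{(i,r),(j,s)}=\Omega'(v,z^se_j)=\delta_{ij}\operatorname{CT}\bigl(z^{r-s}+z^{s-r}\bigr)=2\delta_{ij}\delta_{rs}.
$$
Each row of $B$ is supported in the component of its vertex, so the identity restricts to each component. $\square$
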